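\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\mc}{\mathcal}
\newcommand{\mb}{\mathbb}
\newcommand{\e}{\varepsilon}

\begin{document}
\title{On Elliott's Inequality for the Gaps of Additive Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a real additive function. An inequality of Elliott bounds the distance from $f$ to the nearest multiple of $\log$, measured on the prime powers up to $X$, by the mean square of the gaps $f(n)-f(n-1)$ at scales up to $X^c$. Hildebrand showed in 1987 that any $c>4$ is admissible. We prove that any $c>1$ is admissible, and that one scale suffices: the gaps up to $X$ control the prime powers up to $X\exp(-(\log X)^{\e})$. Assuming Dickson's conjecture, we show that $c=1$ is not admissible. We also give a lower bound of sharp order for the number of times that an additive function decreases.

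The proof combines a clipping argument with a new mean square estimate for short interval averages over the multiples of an arbitrarily sparse set of primes. This estimate also yields an $\ell^2$ Matom\"aki--Radziwi\l\l{} theorem for all additive functions in intervals of polylogarithmic length.
\end{abstract}
\maketitle

\section{Introduction}
The letters $p,\ell$ always denote primes, and $q$ denotes a prime power. For an additive function $f:\mb N\to\mb R$ and $\lambda\in\mb R$, write $f_\lambda:=f-\lambda\log$ and $\Delta f(n):=f(n)-f(n-1)$, and define
$$
A_f(X):=\sum_{p^k\le X}\frac{f(p^k)}{p^k}\Big(1-\frac1p\Big),\quad B_f(X)^2:=\sum_{q\le X}\frac{f(q)^2}{q},\quad E_f(X)^2:=\frac1X\sum_{2\le n\le X}\Delta f(n)^2 .
$$
The Tur\'an--Kubilius inequality shows that a function close to a logarithm has small gaps:
\begin{equation}\label{eq:easy}
E_f(X)^2\ll B_{f_\lambda}(X)^2+\lambda^2/X\quad\text{for every }\lambda .
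\end{equation}
Elliott \cite[Thm.~10.1]{EllBook} proved a converse. There is an absolute constant $c$ such that, uniformly in $f$,
\begin{equation}\label{eq:Ell}
\min_{\lambda\in\mb R}B_{f_\lambda}(X)^2\ll\sup_{X\le y\le X^c}E_f(y)^2 .
\end{equation}
Hildebrand \cite{Hil87} showed that every $c>4$ is admissible, and we know of no later improvement. As Mangerel points out in \cite[Sec.~1.2.2]{Man22}, the enlarged range is a serious drawback, since the right-hand side of \eqref{eq:Ell} involves primes far beyond $X$.

\begin{ques}\label{q:1}
How small can the exponent $c$ in \eqref{eq:Ell} be?
\end{ques}

A related problem concerns the short averages $\mc A_HF(n):=H^{-1}\sum_{0\le j<H}F(n-j)$. Mangerel \cite[Thm.~1.4]{Man22} proved that if $H=H(X)\to\infty$ and $H\le X/100$, then
\begin{equation}\label{eq:L2}
\frac1X\sum_{X/2<n\le X}|\mc A_Hf(n)-A_f(X)|^2=o(B_f(X)^2)
\end{equation}
for $f$ satisfying a Lindeberg-type condition. This condition excludes functions whose variance is carried by a sparse set of primes, and the general case was left open there.

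\begin{ques}\label{q:2}
Does \eqref{eq:L2} hold for every additive function?
\end{ques}

Our main result shows that the exponent in Question \ref{q:1} can be taken arbitrarily close to $1$, and it removes the supremum. It also has a version that is insensitive to large values, in terms of
$$
V_f(y):=\min_{\lambda\in\mb R}\sum_{q\le y}\frac{\min\{1,f_\lambda(q)^2\}}{q}.
$$

\begin{thm}[Every $c>1$ is admissible]\label{thm:main}
Let $0<\e\le1/2$, let $X\ge X_0(\e)$, and put $Y:=X\exp(-(\log X)^\e)$. Uniformly over all additive $f:\mb N\to\mb R$,
\begin{align}
\min_{\lambda\in\mb R}B_{f_\lambda}(Y)^2&\ll_\e E_f(X)^2,\label{eq:mainA}\\
\min\{1,V_f(Y)\}&\ll_\e\frac1X\sum_{2\le n\le X}\min\{1,\Delta f(n)^2\}.\label{eq:mainB}
\end{align}
In particular \eqref{eq:Ell} holds for every $c>1$ and all large $X$. In the full range we have
\begin{equation}\label{eq:mainC}
\min_{\lambda\in\mb R}B_{f_\lambda}(X)^2\ll(\log X)^{O(1)}E_f(X)^2 .
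\end{equation}
\end{thm}

\begin{rem}
We have $\lambda\log2=f(2)-f_\lambda(2)$ and $f(2)^2\le XE_f(X)^2$, so the term $\lambda^2/X$ may be included in the minimum in \eqref{eq:mainA}. Thus \eqref{eq:mainA} reverses \eqref{eq:easy}, apart from the prime powers in $(Y,X]$.
\end{rem}

The method also gives a one-sided estimate. Put $D_f(X):=|\{2\le n\le X: f(n)<f(n-1)\}|$.

\begin{thm}[How often an additive function decreases]\label{thm:dec}
With the notation of Theorem \ref{thm:main},
$$
\min\{1,V_f(Y)\}\ll_\e\frac{1+|f(2)|+D_f(X)}{X}.
$$
\end{thm}

\begin{rem}\label{rem:dec}
Since $D_f$ is unchanged by positive scaling, the theorem may be applied to $f/s$ for any $s>0$. If $f(2)\ne0$ and $D:=1+D_f(X)$ is less than a small multiple of $X$, it follows that for some $\lambda$ we have $|f(q)-\lambda\log q|\le|f(2)|/D$ for all $q\le Y$ outside a set with $\sum1/q\ll_\e D/X$.

The dependence on $D_f(X)$ is of the correct order. If $S$ is a set of primes up to $Y$ with $\sigma:=\sum_{p\in S}1/p$ small, then $f(n)=\log n+\sum_{p\in S}1_{p|n}$ has $D_f(X)\le\sigma X$ and $V_f(Y)\asymp\sigma$.
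\end{rem}

For Question \ref{q:2} we prove the following.

\begin{thm}[An $\ell^2$ Matom\"aki--Radziwi\l\l{} theorem]\label{thm:MR}
For each $\eta>0$ there is $A=A(\eta)$ with the following property. Let $H$ be an integer with $A\le H\le X/100$, and let $f:\mb N\to\mb R$ be additive. Suppose that either $H\ge(\log X)^A$, or $f(q)=0$ for all $X/(\log X)^A<q\le X$. Then
$$
\frac1X\sum_{X/2<n\le X}|\mc A_Hf(n)-A_f(X)|^2\le\eta B_f(X)^2 .
$$
In particular, \eqref{eq:L2} holds for every additive $f$ when $\log H/\log\log X\to\infty$.
\end{thm}

These theorems treat the prime powers very close to $X$ separately. If Dickson's conjecture \cite{Dic} is true, then this cannot be avoided. We need only the following case of it: for any finite set $S\subset\mb N$ there are infinitely many $w\in\mb N$ such that $dw+1$ is prime for every $d\in S$.

\begin{prop}[The exponent $c=1$ fails under Dickson's conjecture]\label{prop:counter}
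Assume Dickson's conjecture, and let $K$ be a large integer. There are arbitrarily large $X$, and non-zero additive functions $f$ supported on primes in $(\sqrt X,4X/K]$, such that
\begin{enumerate}[(a)]
\item $E_f(X)^2\ll K^{-1}(\log K)\min_\lambda B_{f_\lambda}(4X/K)^2$;
\item the left-hand side of \eqref{eq:L2} is $\gg B_f(X)^2$ for every $H\le K^{1/3}$.
\end{enumerate}
The implied constants are absolute.
\end{prop}

On this hypothesis, then, \eqref{eq:Ell} holds precisely when $c>1$, and $Y$ in \eqref{eq:mainA} cannot be replaced by any constant multiple of $X$. Adding the examples together, with $K\to\infty$ and rapidly increasing scales and weights, gives a single $f$ for which \eqref{eq:L2} fails with some $H(X)\to\infty$. We do not know how to prove these negative statements unconditionally. All other results of this paper are unconditional.

\subsection{Background and proof strategy}
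\subsubsection{Historical overview}
Erd\H os \cite{Erd} proved that an additive function is a multiple of $\log$ if its gaps tend to $0$, or if they are non-negative. He conjectured that in each case a set of exceptions of density $0$ may be allowed. Hildebrand \cite{Hil88} proved the first conjecture. Partial results on the second were obtained in \cite{Man22}, and it was recently settled in an unpublished AI-assisted manuscript, whose main lemmas are reproved in \cite{Man26}. Inequality \eqref{eq:mainB} and Theorem \ref{thm:dec} are uniform, finite forms of these two results. (To recover the second, apply Theorem \ref{thm:dec} to $X^{1/2}f$.)

At a single scale, the closest earlier result is in \cite[Sec.~1.2.2]{Man22}: under the Lindeberg-type condition, $E_f(X)=o(B_f(X))$ forces the variance of $f$ to be $o(B_f(X)^2)$. The difficulty in general is that $f$ may live on a set of primes whose reciprocal sum is as small as $X^{-1+o(1)}$, and every error term must be small \emph{relative to this sum}. Estimates for bounded multiplicative functions, such as the short interval theorem of \cite{MR} or the two-point estimates of \cite{TT,OAI}, do not have this feature.

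\subsubsection{Normalisation and clipping}
We use the following device from the solution of Erd\H os' second conjecture, in the form presented by Mangerel \cite[Sec.~3 and Appendix]{Man26}. One rescales $f$ and subtracts a multiple of $\log$ so that the truncated variance becomes small, and then clips the resulting function to a bounded interval. The clipped function has essentially no larger gaps than $f$, and it is close to an additive function with bounded prime values. Our Lemma \ref{lem:clip} is a version of this comparison with a relative error. We also take from there the telescoping of the clipped function, and the interpolation between first and fourth moments used in Section \ref{sec:sparse}.

\subsubsection{Proving Theorem \ref{thm:MR}}
We split $f$ according to the size of its values at prime powers. The bounded part is covered by the $\ell^1$ theorem of \cite{Man22}. The other part is majorised by a non-negative function $F(n)=\sum_{q|n}a_q$ of small mean, for which only an upper bound is needed. Both $F$ and $F^2$ are invariant under multiplication by small primes. This allows us to run the iteration of Matom\"aki and Radziwi\l\l{} \cite{MR} with no loss for sparsity.

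\subsubsection{Deducing Theorems \ref{thm:main} and \ref{thm:dec}}
Let $b(K)$ be the norm of the clipped function on the prime powers up to $X/K$, and let $\mc E$ be the root mean square of its gaps. By a sieve bound, most multiples of a prime power $q\le X/K$ have few neighbours with a prime power factor beyond $X/K^\delta$. Discarding those neighbours and using Theorem \ref{thm:MR}, we obtain $b(K)\le O_\tau(\mc E)+\tau b(K^\delta)$, where $\delta$ is absolute and $\tau$ is as small as we like. This can be iterated $\gg_\e\log\log X$ times, which saves any fixed power of $\log X$. The case $H\ge(\log X)^A$ of Theorem \ref{thm:MR} gives $b(1)\ll(\log X)^{O(1)}\mc E$, and this closes the argument.

The known estimates that we use are stated in Appendix \ref{sec:app}.

\section{Counterexamples at the endpoint}
The construction rests on the identity
\begin{equation}\label{eq:id}
m(dw+1)+1=(m+1)(d^{(m)}w+1),\qquad d^{(m)}:=\frac{dm}{m+1}.
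\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:counter}]
Let $\Phi:=\{\prod_{\ell\le2K}\ell^{e_\ell}:0\le e_\ell<N\}$. Take $N$ so large that, for each $1\le m<2K$, we have $d^{(m)}\in\Phi$ for all but $|\Phi|/K$ of the $d\in\Phi$. For $U>0$ put $S_U:=\{d\in\Phi:Kd\le U<2Kd\}$. Let $\partial(U)$ be the number of pairs $(d,m)$ with $d\in S_U$, $1\le m<2K$ and $d^{(m)}\notin S_U$. If $d^{(m)}\in\Phi$, such a pair is counted only when $2Kd^{(m)}\le U<2Kd$. Therefore
$$
\int_0^\infty\partial(U)\frac{dU}U\le|\Phi|\sum_{m<2K}\Big(\log\Big(1+\frac1m\Big)+\frac{\log2}K\Big)\ll|\Phi|\log K,\qquad\int_0^\infty|S_U|\frac{dU}U=|\Phi|\log2 .
$$
We may thus fix $U$ such that $S:=S_U$ is non-empty and $\partial(U)\ll|S|\log K$.

Choose a large $w$ for which $p_d:=dw+1$ is prime for every $d\in S$, and put $X:=(\lfloor U\rfloor+\frac12)w$. Then $\sqrt X<p_d\le4X/K$. Let $f(p_d)=1$ for $d\in S$, and let $f$ vanish at all other prime powers. On $[1,X]$, $f$ is the indicator function of
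$$
\mc M:=\{mp_d:d\in S,\ md\le U\}.
$$
The representations here are unique and have $m<2K$. Also $|\mc M|\ge K|S|$, $\max\mc M\le X-1$, and $B_f(X)^2\asymp|\mc M|/X$. By \eqref{eq:id}, at most $\partial(U)$ elements $n\in\mc M$ have $n+1\notin\mc M$. Hence
\begin{equation}\label{eq:smallgaps}
E_f(X)^2\le2\partial(U)/X\ll K^{-1}(\log K)B_f(X)^2 .
\end{equation}

If $|\lambda|\log X\le1/2$, the primes $p_d$ show that $B_{f_\lambda}(4X/K)^2\ge B_f(X)^2/4$. Otherwise the prime $2$ contributes $\gg(\log X)^{-2}$, which exceeds $B_f(X)^2\le|S|/w$ for large $w$. This proves (a).

For (b), at least half of $\mc M$ lies in $(X/2,X]$, and $A_f(X)\le B_f(X)^2\to0$ as $w\to\infty$. So $X^{-1}\sum_{X/2<n\le X}|f(n)-A_f(X)|^2\gg B_f(X)^2$. On the other hand, telescoping and \eqref{eq:smallgaps} give
$$
\frac1X\sum_{X/2<n\le X}|f(n)-\mc A_Hf(n)|^2\le H^2E_f(X)^2\ll K^{-1/3}(\log K)B_f(X)^2 .
$$
The triangle inequality now gives (b).
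\end{proof}

\section{The gaps of a clipped additive function}\label{sec:clip}
Let $\phi(t):=\max\{-1,\min\{1,t\}\}$. This function is non-decreasing and $1$-Lipschitz. In this section we prove the following, assuming Theorem \ref{thm:MR}.

\begin{thm}[The clipped inequality]\label{thm:clipped}
There are absolute constants $\theta\in(0,1/2]$ and $C\ge1$ with the following property. Let $0<\e\le1/2$, let $M>0$ be sufficiently small in terms of $\e$, and let $X\ge X_0(\e,M)$. Put $Y:=X\exp(-(\log X)^\e)$, and let $g$ be a real additive function with
\begin{equation}\label{eq:norm}
\sum_{q\le Y}\frac{\min\{1,g(q)^2\}}q=V_g(Y)\le M .
\end{equation}
Then there is $a\in\mb R$ such that, writing
$$
h:=\phi(g-a),\qquad b^2:=\sum_{q\le X}\frac{\min\{1,g(q)^2\}}q,\qquad\mc E^2:=\frac1X\sum_{\theta X/2<n\le X}\Delta h(n)^2,
$$
we have
$$
\textup{(i)}\ \ \frac1X\sum_{n\le X}h(n)^2\ll b^2\le2M,\qquad\textup{(ii)}\ \ b\ll(\log X)^C\mc E,\qquad\textup{(iii)}\ \ V_g(Y)\ll_\e\mc E^2 .
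$$
\end{thm}

We fix notation for the rest of the section. Put $L:=X/Y$, $\kappa:=M^{1/5}$ and
$$
\rho^2:=\sum_{Y<q\le X}\frac1q\ll(\log X)^{-1/2}.
$$
For $1\le K\le L$, let $G_K$ be the additive function with $G_K(q):=\phi(g(q))1_{q\le X/K}$, and set
$$
b(K):=B_{G_K}(X),\qquad\psi_K:=G_K-A_{G_K}(X).
$$
Let $\mc N_K$ be the set of $n\le X$ with no prime power divisor exceeding $X/K$. The function $b(K)$ is non-increasing, $b(L)^2=V_g(Y)$, and $b(1)^2=b^2\le M+\rho^2\le2M$. By Cauchy--Schwarz,
\begin{equation}\label{eq:means}
|A_{G_K}(X)-A_{G_{K'}}(X)|\le\rho\,b(K')\qquad(1\le K'\le K\le L).
\end{equation}
We choose
$$
a:=\sum_{\substack{p^k\le Y\\|g(p^k)|\le\kappa}}\frac{g(p^k)}{p^k}\Big(1-\frac1p\Big),\qquad\text{and write}\quad e_K:=(h-G_K+a)1_{\mc N_K}.
$$
Implied constants are absolute unless indicated otherwise, and $o(1)$ terms are uniform in $g$ and $K$.

\begin{lem}[Clipping with a relative error]\label{lem:clip}
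For $1\le K\le L$ we have $X^{-1}\sum_{n\le X}e_K(n)^2\ll\kappa\,b(K)^2$.
\end{lem}
\begin{proof}
Call $q\le X/K$ \emph{tall} if $|g(q)|>\kappa$. Let $\omega(n)$ be the number of tall $q\|n$, and put
$$
u(n):=\sum_{\substack{q\|n,\ q\le X/K\\|g(q)|\le\kappa}}g(q)-a .
$$
The mean $A(X)$ of the additive function in this formula is within $\rho\,b(K)$ of $a$. So \eqref{eq:fourth} gives
$$
\frac1X\sum_{n\le X}u(n)^4\ll b(K)^4+\kappa^2b(K)^2\ll\kappa^2b(K)^2 .
$$

Let $n\in\mc N_K$. Suppose first that $\omega(n)\le1$. Let $v$ be the value of $g$ at the tall factor of $n$, or $0$ if there is none. With $u=u(n)$ we have $e_K(n)=\phi(u+v)-\phi(v)-u$. This is at most $2|u|$ in modulus, and it vanishes if $|u|,|v|\le1/2$. If instead $\omega(n)\ge2$, then $|e_K(n)|\le1+\omega(n)+|u|$. In all cases
$$
e_K(n)^2\ll u(n)^4+u(n)^21_{\mc B}(n)+\omega(n)(\omega(n)-1),
$$
where $\mc B$ is the set of $n\le X$ divisible by some $q\le X/K$ with $|g(q)|>1/2$.

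We have $|\mc B|\le4b(K)^2X$, and the reciprocal sum of the tall $q$ is at most $b(K)^2/\kappa^2$. Using Cauchy--Schwarz on the middle term, we find that the average of $e_K^2$ is
$$
\ll\kappa^2b(K)^2+\kappa b(K)^2+\kappa^{-4}b(K)^4\ll\kappa b(K)^2,
$$
since $b(K)^2\le2\kappa^5$.
\end{proof}

The next lemma fixes $\theta$. We write $\|F\|^2:=X^{-1}\sum_{\theta X<n\le X}|F(n)|^2$.

\begin{lem}\label{lem:lower}
There are absolute constants $c_0>0$ and $\theta=2^{-r}$, $r\in\mb N$, such that $\|\psi_K\|\ge c_0b(K)$ for $1\le K\le L$.
\end{lem}
\begin{proof}
Write $G=G_1$, and let $\mu\in\mb R$. We claim that $B_G(Y)\le2B_{G_\mu}(Y)$, where in this proof $G_\mu$ means $G-\mu\log$.

If $|\mu|\log X\le1/2$, then $\min\{1,|g(q)-\mu\log q|\}\le2|G(q)-\mu\log q|$ for all $q\le Y$, and the claim follows from the minimality in \eqref{eq:norm}. Otherwise $|\mu|B_{\log}(Y)\gg1$, because $B_{\log}(Y)\asymp\log X$. As $B_G(Y)\le\sqrt M$, the claim then follows from the triangle inequality.

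The claim and the triangle inequality give $|\mu|\log X\ll B_{G_\mu}(Y)$. Hence
$$
b(K)\le B_{G_\mu}(X/K)+O(|\mu|\log X)\ll B_{G_\mu}(X/K).
$$
This holds for every $\mu$, so Ruzsa's estimate \eqref{eq:Ruzsa} yields $X^{-1}\sum_{n\le X}\psi_K(n)^2\gg b(K)^2$. By \eqref{eq:TK} and \eqref{eq:slow}, the terms $n\le\theta X$ contribute $O(\theta b(K)^2)$ once $X$ is large. It remains to take $\theta$ small.
\end{proof}

\begin{lem}[Thin sets carry little variance]\label{lem:thin}
Let $f$ be additive, $0<\beta\le1$ and $\mc S\subseteq[1,X]\cap\mb N$. Suppose that $|\mc S|\ll\beta X$, and that $|\{n\in\mc S:q\|n\}|\ll\beta X/q$ whenever $f(q)\neq0$. Then
$$
\frac1X\sum_{n\in\mc S}|f(n)-A_f(X)|^2\ll\beta^{1/3}B_f(X)^2 .
$$
\end{lem}
\begin{proof}
Normalise so that $B_f(X)=1$, and put $T:=\beta^{-1/6}$. Write $f=f'+f''$, where $f'(q):=f(q)1_{|f(q)|\le T}$. By Cauchy--Schwarz and \eqref{eq:fourth}, $f'$ contributes $O(\beta^{1/2}T)$. Next, $\sum_{q\le X}|f''(q)|/q\le1/T$, and
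$$
f''(n)^2\le\sum_{q\|n}f''(q)^2+\sum_{\substack{qq'|n\\(q,q')=1}}|f''(q)f''(q')| .
$$
Thus $f''$ contributes $O(\beta+T^{-2})$.
\end{proof}

We record two consequences. The first is that
\begin{equation}\label{eq:dirty}
\|\psi_K(1-1_{\mc N_K})\|=o(b(K))\qquad(2\le K\le L).
\end{equation}
Indeed, if $n\le X$ is not in $\mc N_K$, and $q\|n$ with $q\le X/K$, then $q<K$. Lemma \ref{lem:sieve} therefore verifies the hypotheses of Lemma \ref{lem:thin} for $G_K$, with $\beta=\log L/\log X$.

The second comes from applying Theorem \ref{thm:MR} at the scales $2^{-i}X$, $0\le i<r$, together with \eqref{eq:slow}. For each $\gamma>0$ there is an integer $A_\gamma$ such that, for large $X$,
\begin{equation}\label{eq:short}
\|\mc A_H\psi_K\|\le\gamma b(K)\quad\text{if }A_\gamma\le H\le\sqrt X\text{ and }\max\{H,K\}\ge(\log X)^{A_\gamma}.
\end{equation}

\begin{lem}[The iterative step]\label{lem:step}
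There is an absolute $\delta\in(0,1/4]$ with the following property. Let $\gamma>0$, let $X$ be large in terms of $\gamma$, and suppose that $K\le L$ and $K':=K^\delta\ge(\log X)^{A_\gamma}$. Then
$$
b(K)\ll A_\gamma\mc E+(\gamma+\kappa^{1/2})b(K').
$$
\end{lem}
\begin{proof}
Put $H:=A_\gamma$, $\chi:=1-1_{\mc N_{K'}}$ and $\sigma:=\mc A_H\chi$. Let $k$ be $1$ or a prime power not exceeding $X/K$. Apply Lemma \ref{lem:sieve} to each of the $H$ progressions $n\equiv-j\pmod k$, with $N=X/k\ge K$. This gives
$$
\sum_{\substack{\theta X<n\le X\\k|n}}\sigma(n)\ll\frac Xk\cdot\frac{\log K'}{\log K}=\frac{\delta X}k .
$$
So Lemma \ref{lem:thin} applies to $G_K$ and the set $\{\theta X<n\le X:\sigma(n)>1/2\}$, with $\beta=\delta$. Let
$$
\mc G:=\{n\in\mc N_K:n>\theta X,\ \sigma(n)\le1/2\}.
$$
If $\delta$ is a small enough absolute constant, then Lemma \ref{lem:lower} and \eqref{eq:dirty} give $\|\psi_K1_{\mc G}\|\ge c_0b(K)/2$. Since $G_K=G_{K'}$ on $\mc N_K$, \eqref{eq:means} yields
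\begin{equation}\label{eq:step1}
b(K)\ll\|\psi_{K'}1_{\mc G}\|+\rho\,b(K').
\end{equation}

If $n\in\mc G$ and $n-j\in\mc N_{K'}$, then
$$
\psi_{K'}(n)-\psi_{K'}(n-j)=h(n)-h(n-j)-e_{K'}(n)+e_{K'}(n-j).
$$
Sum this over those $0\le j<H$ with $n-j\in\mc N_{K'}$, and divide by $H$. Since $1-\sigma(n)\ge1/2$, we obtain
$$
\tfrac12|\psi_{K'}(n)|\le|\mc A_H\psi_{K'}(n)|+|\mc A_H(\chi\psi_{K'})(n)|+\sum_{0\le i<H}|\Delta h(n-i)|+|e_{K'}(n)|+\mc A_H|e_{K'}|(n).
$$
We now take norms. The first term contributes at most $\gamma b(K')$, by \eqref{eq:short}. The second contributes $o(b(K'))$, because the proof of \eqref{eq:dirty} applies to the sum over all $n\le X$. The third contributes at most $H\mc E$. The last two contribute $O(\kappa^{1/2}b(K'))$, by Lemma \ref{lem:clip}. Inserting these bounds in \eqref{eq:step1} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:clipped}]
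On $[1,X]$ we have $h=\psi_1+(A_{G_1}(X)-a)+e_1$. Moreover $|A_{G_1}(X)-a|\le b^2/\kappa+\rho b\ll b$. So (i) follows from \eqref{eq:TK} and Lemma \ref{lem:clip}.

For (ii), put $C:=A_{c_0/4}$ and $H:=\lceil(\log X)^C\rceil$. The same decomposition gives
$$
\psi_1=\mc A_H\psi_1+(h-\mc A_Hh)-(e_1-\mc A_He_1).
$$
By Lemma \ref{lem:lower}, \eqref{eq:short} and Lemma \ref{lem:clip}, we get $c_0b\le c_0b/4+H\mc E+O(\kappa^{1/2}b)$. This proves (ii) when $M$ is small.

For (iii), let $\tau:=\delta^{4C/\e}\le1/2$. Choose $\gamma$ and $M$ so small that Lemma \ref{lem:step} reads $b(K)\le O_\e(\mc E)+\tau b(K^\delta)$. Put
$$
R:=\Big\lfloor\frac{\e\log\log X}{2\log(1/\delta)}\Big\rfloor .
$$
For large $X$ we have $L^{\delta^R}\ge\exp((\log X)^{\e/2})\ge(\log X)^{A_\gamma}$ and $\tau^R\le(\log X)^{-C}$. Applying the lemma $R$ times and then using (ii), we conclude that
$$
b(L)\ll_\e\mc E+\tau^Rb(1)\ll\mc E.\qedhere
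$$
\end{proof}

\section{Short averages over sparse sets: the proof of Theorem \ref{thm:MR}}\label{sec:sparse}
The main estimate of this section is the following.

\begin{prop}[A short interval bound with no loss for sparsity]\label{prop:sparse}
For each $0<\eta<1/10$ there is $A$ with the following property. Let $A\le H\le X/100$ be an integer, and let $a_q\ge0$ for $q\le X$. Put
$$
F(n):=\sum_{q|n,\ q\le X}a_q,\qquad B^2:=\sum_q\frac{a_q^2}q,\qquad S:=\sum_q\frac{a_q}q .
$$
If $H\ge(\log X)^A$, or if $a_q=0$ for all $q>X/(\log X)^A$, then
\begin{equation}\label{eq:sparse}
\frac1X\sum_{X/2<n\le X}(\mc A_HF(n))^2\ll\eta B^2+S^2,
\end{equation}
with an absolute implied constant.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:MR} assuming Proposition \ref{prop:sparse}]
Normalise so that $B_f(X)=1$. Let $T\ge1$, and write $f=f'+f''$ with $f'(q):=f(q)1_{|f(q)|\le T}$. Let $S_k$ be the average of $|\mc A_Hf'-A_{f'}(X)|^k$ over $(X/2,X]$. By \eqref{eq:L1}, $S_1\to0$ uniformly as $H\to\infty$. By convexity and \eqref{eq:fourth}, $S_4\ll T^2$. Thus $S_2\le S_1^{2/3}S_4^{1/3}$ is as small as we like once $A$ is large in terms of $T$.

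Now take $a_q:=|f''(q)|$. Then $|f''|\le F$ on $[1,X]$, $B\le1$, and $|A_{f''}(X)|\le S\le1/T$. By Proposition \ref{prop:sparse} with parameter $\eta'$, the function $f''$ contributes $O(\eta'+T^{-2})$. We choose first $\eta'$ and $T$, and then $A$.
\end{proof}

We turn to Proposition \ref{prop:sparse}. Let $c=c(\eta)$ be the constant of Lemma \ref{lem:zeta}, and put
$$
\alpha:=c/8,\qquad Z:=(\log X)^{e^{1/\eta}/\alpha},\qquad K:=Z^2 .
$$
We take $A$, and hence $H$ and $X$, large in terms of $\eta$.

\subsection{Preliminary reductions}
We may split the support of $(a_q)$ into boundedly many parts and treat each separately. Let $(q,q')>1$, so that $q=p^i$ and $q'=p^j$ for some prime $p$. Then $[q,q']=\sqrt{qq'}\,p^{|i-j|/2}$. Summing a geometric series gives
\begin{equation}\label{eq:same}
\sum_{(q,q')>1}\frac{a_qa_{q'}}{[q,q']}\ll B^2 .
\end{equation}
The left-hand side of \eqref{eq:sparse} is at most
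$$
\mc R:=\frac1{XH}\sum_{\substack{X/4<n,n'\le X\\|n-n'|<H}}F(n)F(n').
$$
By the Chinese remainder theorem, \eqref{eq:same} and Cauchy--Schwarz,
$$
\mc R\le\sum_{q,q'}a_qa_{q'}\Big(\frac1{[q,q']}+\frac1X\Big)\Big(\frac1H+\frac2{(q,q')}\Big)\ll S^2+\frac{B^2}H+\frac{B^2}X\sum_{q:\,a_q\ne0}q .
$$
This is acceptable for the $q\le2\sqrt X$, whose sum is $O(X/\log X)$. It is also acceptable for the $q\le X/K$ that are powers of primes $p\le Z$, whose sum is $O(XZ(\log X)/K)$.

We may now assume that $q>2\sqrt X$ throughout the support. Two coprime $q,q'$ cannot then both divide an integer $n\le4X$. By \eqref{eq:same},
\begin{equation}\label{eq:square}
F(n)^2=\sum_{q|n}b_q\quad(n\le4X),\qquad\text{where }b_q:=\sum_{[q',q'']=q}a_{q'}a_{q''},\quad\sum_q\frac{b_q}q\ll B^2 .
\end{equation}
In particular $\sum_{n\le N}F(n)^2\ll NB^2$ for $N\le4X$.

Consider the part with $q>X/K$. It is empty unless $H\ge(\log X)^A$, and in that case $\log K\le\eta\log H$. By Lemma \ref{lem:sieve}, $F$ is then non-zero at $O(\eta H)$ points of each interval of length $H$ in $[1,X]$. Cauchy--Schwarz gives $(\mc A_HF)^2\ll\eta\,\mc A_H(F^2)$, which is acceptable.

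It remains to treat the case in which every $q$ in the support lies in $(2\sqrt X,X/K]$ and is a power of a prime exceeding $Z$. Then
\begin{equation}\label{eq:inv}
F(\ell n)=F(n)\qquad(\ell\le Z).
\end{equation}
Fix a smooth $w:\mb R\to[0,1]$ that is supported in $[1/8,2]$ and equal to $1$ on $[1/4,1]$. Put $T:=X/H$ and
$$
D(t):=\sum_nF(n)w(n/X)n^{-1-it}.
$$
We have $\int_{-T}^T(1-|t|/T)e^{it\xi}\,dt=T\big(\sin(T\xi/2)/(T\xi/2)\big)^2$. This is non-negative for all $\xi$, and it is $\gg T$ for $|\xi|\le4H/X$. Since $F\ge0$, it follows that
\begin{equation}\label{eq:Fourier}
\mc R\ll\int_{-T}^T|D(t)|^2dt .
\end{equation}

\subsection{The iteration}
We follow the scheme of \cite{MR}, with the Tur\'an--Kubilius inequality supplying the factorisation. Let $y_*$ be large in terms of $\eta$. Define $y_1<\dots<y_J$ by
$$
y_J:=\alpha^{-1}\log\log X,\qquad y_{j-1}:=y_j^{1/2},\qquad y_*\le y_1<y_*^2 .
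$$
For $j<J$, let $\mc P_j$ be the set of primes with $y_j<\log\ell\le y_j^{3/2}$. Let $\mc P_J$ be the set of primes in $(e^{y_J},Z]$. For large $X$, every $\ell\in\mc P_j$ satisfies $\ell\le Z$ and $\log\ell\le y_j^{3/2}$, including when $j=J$. As $A$ is large, every $\ell\in\mc P_1$ is at most $H$.

Put $\mc L_j:=\sum_{\ell\in\mc P_j}1/\ell$. Then $\mc L_J\gg1/\eta$, and $\mc L_j\gg\log y_j=2^{j-1}\log y_1$ for $j<J$. Hence
\begin{equation}\label{eq:summable}
\sum_{j\le J}\big(\mc L_j^{-1}+y_j^{-2}\big)\ll\eta .
\end{equation}

Partition $\mc P_j$ into at most $y_j^{5/2}$ blocks $I=\mc P_j\cap(P,Pe^{1/y_j}]$, where $P=P_I$ satisfies $y_j\le\log P\le y_j^{3/2}$. We call these the blocks of level $j$, and we set
$$
Q_I(t):=\sum_{\ell\in I}\ell^{-1-it},\qquad D_I(t):=\sum_mF(m)w(Pm/X)m^{-1-it}.
$$

\begin{lem}\label{lem:factor}
For each $j$, summing over the blocks of level $j$, we have
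$$
\int_{-X}^X\Big|D(t)-\frac1{\mc L_j}\sum_IQ_I(t)D_I(t)\Big|^2dt\ll\big(\mc L_j^{-1}+y_j^{-2}\big)B^2 .
$$
\end{lem}
\begin{proof}
Let $\omega_j(n)$ be the number of primes of $\mc P_j$ that divide $n$. By \eqref{eq:inv} and the smoothness of $w$, the coefficient of $n^{-1-it}$ in the difference is supported on $[X/8,4X]$ and is $O(F(n)\xi(n))$, where
$$
\xi(n):=\Big|1-\frac{\omega_j(n)}{\mc L_j}\Big|+\frac{\omega_j(n)}{y_j\mc L_j}.
$$
If $b_q\ne0$, then $\xi(qm)=\xi(m)$ and $X/q\ge Z^2$. By \eqref{eq:MVT} and \eqref{eq:square}, the integral is
$$
\ll\frac1X\sum_qb_q\sum_{m\le4X/q}\xi(m)^2 .
$$
By \eqref{eq:TK}, the inner sum is $\ll(X/q)(\mc L_j^{-1}+y_j^{-2})$.
\end{proof}

Put $\alpha_j:=\alpha-y_j^{-1/4}\in[\alpha/2,\alpha]$. Say that a block $I$ of level $j$ is \emph{large at $t$} if $|Q_I(t)|>P_I^{-\alpha_j}$. Let $\mc T_j$ be the set of $t\in[-T,T]$ for which $j$ is the first level with no large block. Let $\mc U$ be the remaining part of $[-T,T]$.

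\begin{lem}\label{lem:Tj}
We have $\sum_{j\le J}\int_{\mc T_j}|D(t)|^2dt\ll\eta B^2$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:factor}, \eqref{eq:summable} and Cauchy--Schwarz, it suffices to show that $\sum_j\Sigma_j\ll\eta B^2$, where
$$
\Sigma_j:=y_j^{5/2}\sum_{I\text{ of level }j}P_I^{-2\alpha_j}\int_{\mc T_j}|D_I(t)|^2dt .
$$
At level $1$ we have $T\le X/P_I$, so \eqref{eq:MVT} and \eqref{eq:square} give $\int_{-T}^T|D_I|^2\ll B^2$. Thus $\Sigma_1\ll y_1^5e^{-\alpha y_1}B^2\le\eta B^2$.

Let $j\ge2$, and put $y:=y_{j-1}$. At each $t\in\mc T_j$ some block $I'$ of level $j-1$ is large. Fix $I$ and $I'$, write $P=P_I$ and $P'=P_{I'}$, and put $k:=\lceil\log P/\log P'\rceil$. The part of $\mc T_j$ on which $I'$ is large contributes to $\int|D_I|^2$ at most
$$
(PP')^{2\alpha_{j-1}}\int_{-X}^X|Q_{I'}(t)^kD_I(t)|^2dt .
$$
The polynomial $Q_{I'}^kD_I$ is supported on $X/8\le n\le N:=2^{k+1}P'X$. Let $\tau'(n)$ be the number of divisors of $n$ composed of primes in $I'$. By \eqref{eq:inv} and \eqref{eq:square}, the square of the coefficient of $n^{-1-it}$ is at most $k!^2\tau'(n)^2\sum_{q|n}b_q$. We have $\tau'(qm)=\tau'(m)$ when $b_q\neq0$. Also, for every $x\ge1$,
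$$
\sum_{m\le x}\tau'(m)^2\le x\prod_{\ell\in I'}\sum_{i\ge0}\frac{2i+1}{\ell^i}\ll x,
$$
because $I'\subset(P',2P']$. So \eqref{eq:MVT} bounds the last integral by $O(k!^2B^2N/X)$.

The pair $(I,I')$ therefore contributes to $P^{-2\alpha_j}\int_{\mc T_j}|D_I|^2$ an amount
$$
\ll P^{-2(\alpha_j-\alpha_{j-1})}(P')^2(2k^2)^kB^2 .
$$
Here $y\le\log P'\le y^{3/2}$ and $y^2\le\log P\le y^3$, so that $k\le2(\log P)/y\le2y^2$. The logarithm of the factor multiplying $B^2$ is at most
$$
\Big(-2\big(y^{-1/4}-y^{-1/2}\big)+2y^{-1/2}+\frac{10\log y}y\Big)\log P\le-y^{-1/4}\log P\le-y .
$$
Summing over the pairs gives $\Sigma_j\ll y^{13}e^{-y}B^2$. The sum of these bounds over $j$ is $O(\eta B^2)$.
\end{proof}

\subsection{The exceptional frequencies}
\begin{lem}\label{lem:U}
We have $\int_{\mc U}|D(t)|^2dt\ll\eta B^2+S^2$.
\end{lem}
\begin{proof}
We first bound the measure of $\mc U$. Let $I$ be a block of level $J$, so that $(\log X)^{1/\alpha}\le P\le Z$, and put $k:=\lceil\log X/\log P\rceil$. The coefficients of $Q_I^k$ are at most $k!$ and are supported on $n\ge X$. So \eqref{eq:MVT} gives
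$$
\int_{-X}^X|Q_I|^{2k}\ll k!\Big(\sum_{\ell\in I}\frac1\ell\Big)^k\le(\log X)^k\le P^{\alpha k}.
$$
The set on which $I$ is large thus has measure $O(P^{3\alpha k})=O((XZ)^{3\alpha})$. Summing over $I$, we get $|\mc U|\ll X^{4\alpha}=X^{c/2}$.

We now split the support once more. Suppose first that $q\le X^{1-\eta}$ throughout it. Then Lemma \ref{lem:zeta} gives
$$
D(t)=\sum_q\frac{a_q}{q^{1+it}}\sum_m\frac{w(qm/X)}{m^{1+it}}\ll S\big(|W(t)|+O_\eta(X^{-c})\big),
$$
and hence $\int_{\mc U}|D|^2\ll S^2$.

Suppose instead that $q>X^{1-\eta}$ throughout the support. We use the Hal\'asz--Montgomery argument with a sieve majorant. Put $z:=X^{1/10}$. Let $(\lambda_d)_{d\le z}$ be the Selberg weights, so that $\lambda_1=1$, $|\lambda_d|\le1$ and $0\le\sum_{d,d'}\lambda_d\lambda_{d'}/[d,d']\ll1/\log z$. Let $\mc X$ be the set of $n\le2X$ divisible by some $q\in(X^{1-\eta},X]$ that is a power of a prime $p\le z$. Then $|\mc X|\ll X^{1/4}$. The non-negative function
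$$
\nu(n):=1_{\mc X}(n)+\sum_{\substack{m|n\\m\le2X^\eta}}\Big(\sum_{d|n/m}\lambda_d\Big)^2
$$
is at least $1$ at every $n\le2X$ with $F(n)\ne0$.

Put $\mc K(t):=\sum_n\nu(n)w(n/X)n^{-1-it}$. We expand the square and apply Lemma \ref{lem:zeta} with $N=X/(m[d,d'])$. For $|t|\le2X$ this gives
$$
\mc K(t)=W(t)X^{-it}\sum_{m\le2X^\eta}\frac1m\sum_{d,d'}\frac{\lambda_d\lambda_{d'}}{[d,d']}+O_\eta\big(X^{-c}(\log X)^4\big).
$$
The main term is $O(\eta|W(t)|)$. By the bound on $|\mc U|$, we get $\sup_{t\in\mc U}\int_{\mc U}|\mc K(t-t')|\,dt'\ll\eta$.

Write $\mc I:=\int_{\mc U}|D|^2$. By Cauchy--Schwarz,
\begin{align*}
\mc I^2&=\Big|\sum_n\frac{F(n)w(n/X)}n\int_{\mc U}\overline{D(t)}n^{-it}dt\Big|^2\\
&\le\sum_n\frac{F(n)^2w(n/X)}n\iint_{\mc U^2}|D(t)D(t')\mc K(t-t')|\,dt\,dt'\ll B^2\cdot\eta\,\mc I .
\end{align*}
Thus $\mc I\ll\eta B^2$.
\end{proof}

Proposition \ref{prop:sparse} follows from \eqref{eq:Fourier} and Lemmas \ref{lem:Tj} and \ref{lem:U}.

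\section{Proof of Theorems \ref{thm:main} and \ref{thm:dec}}
Fix a small $M=M(\e)$ as in Theorem \ref{thm:clipped}. For $s\ge s'>0$ we have
$$
(s'/s)^2V_{f/s'}(Y)\le V_{f/s}(Y)\le V_{f/s'}(Y).
$$
So $V_{f/s}(Y)$ is continuous in $s$, and it tends to $0$ as $s\to\infty$. If $V_f(Y)>M$, we replace $f$ by $f/s$, where $s>1$ is chosen so that $V_{f/s}(Y)=M$. This does not increase the right-hand side of \eqref{eq:mainB} or of Theorem \ref{thm:dec}, and it decreases the left-hand side by a factor of at most $1/M$.

In proving those two estimates we may therefore assume that $V_f(Y)\le M$. Let $\lambda$ attain the minimum in $V_f(Y)$. Then $g:=f_\lambda$ satisfies \eqref{eq:norm}, and we take $a,h,b,\mc E$ from Theorem \ref{thm:clipped}. Writing $l_n:=\log(n/(n-1))$, we have
\begin{equation}\label{eq:hn}
h(n)=\phi\big(g(n-1)-a+\Delta f(n)-\lambda l_n\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:dec}]
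As $M<1/2$, we have $|g(2)|<1$, and so $|\lambda|\ll1+|f(2)|$. By \eqref{eq:hn}, $\Delta h(n)\ge-|\lambda|l_n$ whenever $\Delta f(n)\ge0$. At all other $n$ we have $\Delta h(n)\ge-2$. The negative parts of $\Delta h(n)$ on $(\theta X/2,X]$ thus have sum $O(|\lambda|+D_f(X))$. The sum of $\Delta h(n)$ over this range telescopes to $O(1)$. Hence
$$
X\mc E^2\le2\sum_{\theta X/2<n\le X}|\Delta h(n)|\ll1+|f(2)|+D_f(X),
$$
and Theorem \ref{thm:clipped}(iii) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\tilde E^2$ be the right-hand side of \eqref{eq:mainB}. Changing the sign of $f$ if necessary, we assume that $\lambda\ge0$. Put $\Lambda:=\min\{1/2,\lambda/X\}$. By \eqref{eq:hn}, $\mc E\ll\tilde E+\Lambda$, so we need to bound $\Lambda$.

Since $l_n\ge1/X$, \eqref{eq:hn} also gives
$$
\Delta h(n)\le\min\{2,|\Delta f(n)|\}-\Lambda\,1_{|h(n-1)|\le1/2}\qquad(2\le n\le X).
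$$
By Theorem \ref{thm:clipped}(i), we can choose $n_1\in(0.5X,0.6X]$ and $n_2\in(0.9X,X]$ with $h(n_1),h(n_2)\ll b$. As $M$ is small, the same bound shows that $|h(n-1)|\le1/2$ for at least $X/4$ of the $n\in(n_1,n_2]$. Summing over this interval, we obtain $\Lambda\ll\tilde E+b/X$. By Theorem \ref{thm:clipped}(ii),
$$
\mc E\ll\tilde E+X^{-1}(\log X)^C\mc E .
$$
Hence $\mc E\ll\tilde E$ for large $X$. Part (iii) of that theorem now gives \eqref{eq:mainB}. Part (ii) shows in addition that
\begin{equation}\label{eq:full}
V_f(X)\le b^2\ll(\log X)^{2C}\tilde E^2\qquad\text{whenever }V_f(Y)\le M .
\end{equation}

Finally, let $f$ be arbitrary, and let $y\in\{Y,X\}$. If $s$ is large, then $V_{f/s}(y)<1/y$, so no term is truncated at the minimiser. Therefore $s^2V_{f/s}(y)=\min_\lambda B_{f_\lambda}(y)^2$. Applying \eqref{eq:mainB} and \eqref{eq:full} to $f/s$, and multiplying by $s^2$, gives \eqref{eq:mainA} and \eqref{eq:mainC}.
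\end{proof}

\appendix
\section{Auxiliary estimates}\label{sec:app}
The following hold uniformly for real additive $f$ and $X\ge3$. The Tur\'an--Kubilius inequality, Elliott's fourth moment analogue \cite[Thm.~1]{Ell80}, and Ruzsa's variance estimate \cite{Ruz} state respectively that
\begin{align}
\frac1X\sum_{n\le X}|f(n)-A_f(X)|^2&\ll B_f(X)^2,\label{eq:TK}\\
\frac1X\sum_{n\le X}|f(n)-A_f(X)|^4&\ll B_f(X)^4+\sum_{q\le X}\frac{f(q)^4}q,\label{eq:fourth}\\
\frac1X\sum_{n\le X}|f(n)-A_f(X)|^2&\asymp\min_{\mu\in\mb R}\big(\mu^2+B_{f_\mu}(X)^2\big).\label{eq:Ruzsa}
\end{align}
For fixed $\theta\in(0,1)$, Cauchy--Schwarz gives
\begin{equation}\label{eq:slow}
A_f(y)=A_f(X)+O_\theta\big(B_f(X)(\log X)^{-1/2}\big)\qquad(\theta X\le y\le X).
\end{equation}
Mangerel \cite[Thm.~1.1]{Man22} proved that, for integers $10\le H\le X/100$,
\begin{equation}\label{eq:L1}
\frac1X\sum_{X/2<n\le X}|\mc A_Hf(n)-A_f(X)|\ll\Big(\sqrt{\frac{\log\log H}{\log H}}+(\log X)^{-1/800}\Big)B_f(X).
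\end{equation}
His statement is centred at the mean of $f$ on $(X/2,X]$, which is $A_f(X)+O(B_f(X)(\log X)^{-1/2})$. We also use the mean value theorem of Montgomery and Vaughan \cite{MV}:
\begin{equation}\label{eq:MVT}
\int_{-T}^T\Big|\sum_nc_nn^{-it}\Big|^2dt\ll\sum_n(T+n)|c_n|^2 .
\end{equation}

\begin{lem}\label{lem:sieve}
Let $2\le K\le N^{1/4}$, and let $k$ be $1$ or a prime power. In an arithmetic progression contained in $[1,X]$, with difference $k$ and at most $N$ terms, the number of terms having a prime power divisor greater than $X/K$ is $O(N\log K/\log N)$.
\end{lem}
\begin{proof}
Put $z:=N^{1/4}$. The primes $p\le z$ have $O(z\log K)$ powers in $(X/K,X]$, and each of these has fewer than $K$ multiples up to $X$. They account for $O(N^{1/2}\log N)$ terms.

Every other term to be counted is of the form $n=mq$, where $m<K$ and $q$ is a power of a prime exceeding $z$. Let $m'$ be the largest divisor of $m$ coprime to $k$. Then $n/m'$ has no prime factor up to $z$, except possibly the one dividing $k$. For fixed $m'$, the quotient $n/m'$ lies in a progression with difference $k$ and at most $N/m'+1$ terms. Selberg's upper bound sieve \cite[Ch.~6]{IK} leaves $O(N/(m'\log z)+z^2)=O(N/(m'\log N))$ of them. Summing over $m'<K$ proves the lemma.
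\end{proof}

\begin{lem}\label{lem:zeta}
Let $w$ be a fixed smooth function supported in $[1/8,2]$, and put $W(t):=\int w(u)u^{-1-it}du$, so that $W(t)\ll(1+|t|)^{-2}$. For $0<\eta<1/10$ there is $c=c(\eta)\in(0,1/2)$ such that, for $X^\eta\le N\le X$ and $|t|\le2X$,
$$
\sum_mw(m/N)m^{-1-it}=W(t)N^{-it}+O_\eta(X^{-c}).
$$
\end{lem}
\begin{proof}
The sum equals $\frac1{2\pi i}\int_{(1)}\tilde w(s)N^s\zeta(1+it+s)\,ds$, where the Mellin transform $\tilde w$ is entire and decays rapidly in vertical strips. Move the contour to $\mathrm{Re}\,s=-\sigma$, where $\sigma:=(\eta/10)^2$. The pole at $s=-it$ gives the main term.

By \cite[Thm.~1]{Ford}, $|\zeta(1-\sigma+iu)|\le76.2\,|u|^{4.45\sigma^{3/2}}(\log|u|)^{2/3}$ for $|u|\ge3$. The new integral is therefore $\ll_\eta N^{-\sigma}X^{5\sigma^{3/2}}\le X^{-\eta\sigma/2}$.
\end{proof}

\end{document}
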